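\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\def\m{{\mathfrak m}}
\def\h{\mathrm{H}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\GGG{{\mathscr G}}
\def\LLL{{\mathscr L}}
\def\OOO{{\mathscr O}}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[ther]{Lemma}
\newtheorem{cor}[ther]{Corollary}

\begin{document}
\title[The regularity bound for connected curves]{A short proof of the
regularity bound for connected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giaimo's theorem that connected reduced
curves satisfy the Eisenbud-Goto bound. The proof treats all such
curves at once, in every characteristic. It does not assume the
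irreducible case, due to Gruson, Lazarsfeld, and Peskine, and so
proves that case as well.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be the polynomial ring in $x_0,\dots,x_n$ over an
algebraically closed field $\KK$. The regularity $\reg(M)$ of a
finitely generated graded $S$-module $M$ is the least $r$ such that,
for every $i$, the $i$-th term of the minimal free resolution of $M$
has no generator of degree greater than $r+i$. For a subscheme
$X\subset\PP_\KK^n$ with saturated ideal $I_X$, one puts
$\reg(X)=\reg(I_X)$.

The conjecture of Eisenbud and Goto \cite{EG} predicts that
$\reg(X)\leq\deg(X)-\operatorname{codim}(X)+1$ when $X$ is reduced,
nondegenerate, and connected in codimension 1. It is false in general
\cite{MP}, but it holds for curves. Gruson, Lazarsfeld, and Peskine
\cite{GLP} proved it for irreducible curves, and Giaimo \cite{Gi}
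obtained the full statement, which we reprove here.

\begin{main}
Every connected reduced curve $C\subset\PP_\KK^n$ satisfies
\begin{equation}\label{bound}
    \reg(C)\leq\deg(C)-\dim(\Span(C))+2.
\end{equation}
\end{main}

The proof in \cite{Gi}, which is the only earlier one we know, starts
from the theorem of \cite{GLP} and proceeds by induction on the number
of components. It writes the curve as a union of two connected curves,
and treats three cases according to how their spans meet, using a
theorem of Caviglia \cite{Ca} on sums and intersections of ideals.

Our proof uses neither of these theorems, and it never decomposes the
curve. We choose an effective divisor $D$ on $C$ with
$h^0(\OOO_C(D))=1$ and $h^1(\OOO_C(D))=0$. The module of sections of
$\OOO_C(D)$ has regularity at most 1 and contains the coordinate ring
of $C$. The quotient has dimension at most 1 and is presented by a
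matrix of linear forms with $\deg(C)-\dim(\Span(C))$ rows. The
regularity of such a module is controlled by the number of rows, and
(\ref{bound}) follows.

The method has its source in the proof of Theorem 2.1 of \cite{GLP}:
one presents a module of sections having a single generator of lowest
degree, deletes that generator, and applies a complex of
Eagon-Northcott type to the remaining matrix. There, and in the work
of Noma \cite{No}, it serves to improve (\ref{bound}) for irreducible
curves of positive genus. Kwak and Park \cite[Theorem 1.1]{KP} apply
it to smooth varieties that are not linearly normal. The algebraic
estimate involved, Corollary \ref{linear} below, is also known; see
\cite[Lemma 5]{No} and \cite[Theorem 2.1]{CFN}. Our contribution is
the observation that, with a nonspecial divisor chosen on $C$ itself,
this method requires only that $C$ be reduced and connected. We
include proofs of the known steps, so that we rely only on Serre
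duality and the basic properties of regularity recalled in Section 1.

\section{Notation}

Our conventions are these.
\begin{itemize}
    \item The field $\KK$ is algebraically closed, of any
    characteristic. We write $\m$ for the irrelevant ideal of
    $S=\KK[x_0,\dots,x_n]$, and $\PP_\KK^n=\Proj(S)$.
    \item Modules whose regularity is considered are graded and
    finitely generated. Their dimension is Krull dimension, and
    $\reg(0)=-\infty$.
    \item A \emph{curve} is a reduced closed subscheme
    $C\subset\PP_\KK^n$ of dimension 1. Its coordinate ring is
    $S_C=S/I_C$, and $\Span(C)$ is the smallest linear space
    containing it.
    \item A \emph{divisor} on a curve is always supported at smooth
    points, and the zero divisor counts as effective.
\end{itemize}

We use the standard description of regularity by local cohomology
\cite[Chapter 4 and Appendix 1]{E2}: $\reg(M)\leq r$ if and only if
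$\h^i_\m(M)_k=0$ whenever $i+k>r$. Here $\h^0_\m(M)_k$ and
$\h^1_\m(M)_k$ are the kernel and cokernel of
$M_k\to\h^0(\widetilde M(k))$, and
$\h^{i+1}_\m(M)_k=\h^i(\widetilde M(k))$ for $i\geq1$. In particular,
an exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{align}
    \reg(M')&\leq\max\{\reg(M),\reg(M'')+1\},\label{sub}\\
    \reg(M'')&\leq\max\{\reg(M),\reg(M')-1\}.\label{quot}
\end{align}

\section{Proof of the Main Theorem}

We first bound the regularity of a linearly presented module of
dimension at most 1, and then attach such a module to a connected
curve. The bound comes from the Buchsbaum-Rim complex, which exists
for any matrix (see \cite{BR} and \cite[Section A2.6]{E1}). We recall
its construction in the case we need.

\begin{ther}[Buchsbaum-Rim]\label{complex}
Let $e\geq1$, and let $Q$ be the cokernel of a matrix of linear forms
$\varphi\colon B_1=S(-2)^b\to B_0=S(-1)^e$. Then $\varphi$ extends to
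a finite complex
$$B\colon\quad\cdots\to B_3\to B_2\to B_1\xrightarrow{\varphi}B_0$$
whose homology is supported in the support of $Q$, and in which $B_i$
is a finite sum of copies of $S(-e-i)$ for $i\geq2$.
\end{ther}

\begin{proof}
Let $\partial_j$ be the Koszul differential on $\bigwedge B_1$ given
by contraction with the $j$-th row of $\varphi$. The $\partial_j$
anticommute and have square zero. On $P=\KK[t_1,\dots,t_e]$, let
$\tau_j$ be the linear map that divides a monomial by $t_j$ if
possible and kills it otherwise. The $\tau_j$ commute, so
$\delta=\sum_j\partial_j\otimes\tau_j$ has square zero on
$\bigwedge B_1\otimes_\KK P$. For $i\geq2$ put
$$B_i=\textstyle\bigwedge^{e+i-1}B_1\otimes_\KK P_{i-2},$$
with maps $\delta\colon B_{i+1}\to B_i$ and
$\partial_1\cdots\partial_e\colon B_2\to B_1$. This gives a complex,
since any product of $e+1$ of the $\partial_j$ is zero. The map
$B_2\to B_1$ has entries of degree $e$ and the other maps have linear
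entries, so the complex is graded once the generators of $B_i$ are
placed in degree $e+i$ for $i\geq2$.

Now localize at a prime outside the support of $Q$. There $\varphi$ is
onto, so $B_1$ is the direct sum of $K=\ker(\varphi)$ and the free
module on lifts $g_1,\dots,g_e$ of the basis of $B_0$. Thus
$(\bigwedge B_1\otimes P,\delta)$ is the tensor product over $\KK$ of
the $e$ two-term complexes
$$g_j\otimes\KK[t_j]\xrightarrow{\ \tau_j\ }\KK[t_j]$$
and of $\bigwedge K$ with zero differential. Each displayed map is
onto with kernel $\KK g_j$, so the homology of $\delta$ is
$(g_1\wedge\dots\wedge g_e\wedge\bigwedge K)\otimes P_0$. Hence $B$ is
exact at $B_i$ for $i\geq3$, and
$B_2/\delta B_3\cong g_1\wedge\dots\wedge g_e\wedge K$. The map
$\partial_1\cdots\partial_e$ carries this module isomorphically onto
$K$, so $B$ is exact at $B_2$ and $B_1$ too.
\end{proof}

\begin{cor}\label{linear}
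If $Q$ has a presentation $S(-2)^b\to S(-1)^e\to Q\to0$ and
$\dim(Q)\leq1$, then $\reg(Q)\leq e$.
\end{cor}

\begin{proof}
We may assume $e\geq1$. The complex of Theorem \ref{complex} has
$\reg(B_i)\leq e+i$ for all $i\geq0$. Let $N_i\subset B_i$ be the
image of $B_{i+1}$, and consider the exact sequence
$$0\to\h_{i+1}(B)\to B_{i+1}/N_{i+1}\to N_i\to0.$$
Its first term has dimension at most 1, so
$\h^j_\m(B_{i+1}/N_{i+1})\to\h^j_\m(N_i)$ is onto for $j\geq1$. Also
$\h^0_\m(N_i)=0$, as $N_i$ lies in a free module. Therefore
$\reg(N_i)\leq\reg(B_{i+1}/N_{i+1})$, and (\ref{quot}) gives
$$\reg(B_i/N_i)\leq\max\{e+i,\ \reg(B_{i+1}/N_{i+1})-1\}.$$
Since $B_i=0$ for large $i$, descending induction shows that
$\reg(B_i/N_i)\leq e+i$ for all $i\geq0$. Finally, $B_0/N_0=Q$.
\end{proof}

The next lemma is the only place where we use that the curve is
connected.

\begin{lem}\label{divisor}
A connected curve $C$ carries an effective divisor $D$ with
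$h^0(\OOO_C(D))=1$ and $h^1(\OOO_C(D))=0$.
\end{lem}

\begin{proof}
As $C$ is connected and reduced, $h^0(\OOO_C)=1$. So there are
effective divisors $D$ with $h^0(\OOO_C(D))=1$. Choose one with
$h^1(\OOO_C(D))$ as small as possible, and suppose this number is
positive.

The dualizing sheaf $\omega$ of $C$ satisfies
$\Hom(\GGG,\omega)\cong\h^1(\GGG)^*$ for every coherent sheaf $\GGG$
on $C$ \cite[III.7.5]{Ha}. It follows that $\omega(-D)$ has a nonzero
section $\sigma$. It also follows that $\omega$ has no nonzero
subsheaf of finite support, so the support of $\sigma$ is infinite.
Since $C$ has only finitely many singular points, there is a smooth
point $p$ at which $\sigma$ does not vanish. Then
$$h^1(\OOO_C(D+p))=h^0(\omega(-D-p))<h^0(\omega(-D))=h^1(\OOO_C(D)).$$
Adding $p$ to $D$ raises $h^0-h^1$ by exactly 1, so
$h^0(\OOO_C(D+p))$ is still 1. This contradicts the choice of $D$.
\end{proof}

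\begin{proof}[Proof of the Main Theorem]
Put $e=\deg(C)-\dim(\Span(C))$. Take $D$ as in Lemma \ref{divisor},
let $\LLL=\OOO_C(D)$, and let
$$F=\bigoplus_{k\geq0}\h^0(\LLL(k)).$$
This is a finitely generated $S$-module with $\widetilde F=\LLL$. The
inclusion $\OOO_C\subset\LLL$ gives an exact sequence
\begin{equation}\label{key}
    0\to S_C\to F\to Q\to0.
\end{equation}
The sheaf $\widetilde Q=\LLL/\OOO_C$ is supported on $D$, so
$\dim(Q)\leq1$.

A hyperplane containing no component of $C$ cuts out a scheme
$Z\subset C$ of length $\deg(C)$, and there are exact sequences
$$0\to\LLL(k)\to\LLL(k+1)\to\OOO_Z\to0.$$
Since $h^0(\LLL)=1$ and $h^1(\LLL)=0$, these show that
$$\dim_\KK(F_1)=\deg(C)+1\qquad\text{and}\qquad
\h^1(\LLL(k))=0\quad\text{for all }k\geq0.$$
Thus $\h^2_\m(F)$ vanishes in degrees $\geq0$. So do $\h^0_\m(F)$ and
$\h^1_\m(F)$, by the definition of $F$, and $\h^i_\m(F)=0$ for $i>2$.
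Therefore
$$\reg(F)\leq1.$$

In particular, $F$ has minimal generators in degrees at most 1, with
relations generated in degrees at most 2. Now $F_0=\KK\cdot1$ and
$$\dim_\KK(Q_1)=(\deg(C)+1)-(\dim(\Span(C))+1)=e.$$
So $e\geq0$, and $F$ is minimally generated by $1$ together with
elements $s_1,\dots,s_e\in F_1$ that lift a basis of $Q_1$. Killing
the generator $1$ presents $Q$ on the generators $s_1,\dots,s_e$, with
relations of degree at most 2. There is no nonzero relation of degree
less than 2, because the $s_j$ are linearly independent in $Q_1$.
Hence $Q$ has a presentation
$$S(-2)^b\to S(-1)^e\to Q\to0,$$
and $\reg(Q)\leq e$ by Corollary \ref{linear}.

Applying (\ref{sub}) to the sequence (\ref{key}) gives
$\reg(S_C)\leq e+1$. Applying it to $0\to I_C\to S\to S_C\to0$ then
gives $\reg(C)\leq e+2$, which is (\ref{bound}).
\end{proof}

\end{document}
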